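# The cube–sphere transfer theorem by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore and Russell bounded the expected noise sensitivity of a function on a randomly rotated hypercube by its sensitivity to heat flow on the sphere. Their proof uses Schur's lemma, Gegenbauer polynomials and evaluation maps. We give a proof of a few lines that uses none of these. The idea is that a polynomial approximation on the sphere is, on average, an equally good approximation on the rotated cube. We also correct the time parameter in the original statement, show that the corrected value is optimal, and recover the application to polynomial threshold functions with no loss in the constants.

## 1. Definitions and statement

Let $n\ge2$. Let $S$ be the unit sphere in $\mathbb R^n$ and let $H=\{\pm1/\sqrt n\}^n\subset S$. Both carry the uniform probability measure, and all norms are $L^2$ norms. Functions may be complex-valued.

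The sensitivities are defined through two standard orthogonal expansions [9, 11].

* A function $g$ on $H$ is a sum $g=\sum_{\ell=0}^n g_\ell$, where $g_\ell$ is a homogeneous multilinear polynomial of degree $\ell$. This is the Fourier–Walsh expansion.
* A function $f\in L^2(S)$ is a sum $f=\sum_{\ell\ge0}f_\ell$, where $f_\ell$ is a homogeneous harmonic polynomial of degree $\ell$. The spherical Laplacian acts by $\Delta f_\ell=-\ell(\ell+n-2)f_\ell$.

Throughout, $0\le\varepsilon<1/2$ and $\rho=1-2\varepsilon$. As in [8], the *noise sensitivity* and the *spherical sensitivity* are

$$
\mathrm{NS}_\varepsilon(g)=\frac12\sum_\ell(1-\rho^\ell)\|g_\ell\|_H^2,
\qquad
\mathrm{SS}_t(f)=\frac12\sum_\ell\bigl(1-e^{-t\ell(\ell+n-2)}\bigr)\|f_\ell\|_S^2 .
$$

For $\pm1$-valued functions, each is the probability that the value changes when a uniform point is perturbed. On the cube, each coordinate is flipped independently with probability $\varepsilon$. On the sphere, the point moves according to the heat kernel $e^{t\Delta}$.

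Let $R\in\mathrm{SO}(n)$ be Haar-random, and define $f^R$ on $H$ by $f^R(x)=f(Rx)$. (The convention in [8] uses $R^{-1}$, which has the same law.) Each $Rx$ is uniform on $S$, so for $f\in L^2(S)$ the function $f^R$ is well defined almost surely.

**Theorem 1 (transfer theorem).** *For every $f\in L^2(S)$,*

$$
\mathbb E_R\,\mathrm{NS}_\varepsilon(f^R)\;\le\;\frac12\sum_\ell(1-\rho^\ell)\|f_\ell\|_S^2\;\le\;\mathrm{SS}_t(f),
\qquad t=\frac1{n-1}\log\frac1{1-2\varepsilon}.
\tag{1}
$$

This is the main theorem of Moore and Russell [8, Theorem 1], with one necessary correction. They state it with $1/n$ in place of $1/(n-1)$. That version is false, even for $\pm1$-valued functions, and the time in (1) is the smallest possible (Section 4).

## 2. Previous work and what is new

The only earlier proof of the transfer theorem that I know is the one in [8]. It rests on three lemmas.

1. After averaging over $R$, harmonics of different degrees contribute additively to each squared Fourier coefficient of $f^R$.
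2. Restriction to the cube does not increase degree.
3. Restriction to a randomly rotated cube preserves the squared norm in expectation.

The last two are one-line observations. The substance lies in the first. Its proof uses the irreducibility of the spaces of spherical harmonics, Schur's lemma, and an expansion of point evaluation in Gegenbauer polynomials.

**The main new point is that the first lemma is unnecessary.** We compare tails of the two expansions instead of individual coefficients. A tail is a least-squares error, so a single approximating polynomial bounds it, and no cross terms arise. The least-squares view of Fourier tails is standard, for example in learning theory [7]. We keep the two elementary observations from [8] and justify them where they are used.

The correction and its optimality also appear to be new. In addition, Section 5 replaces the estimate on Brownian displacement in [8] by an application of Jensen's inequality. That estimate is proved there by comparing stochastic differential equations, and again by integrating the heat kernel by parts.

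The motivation for [8] was the Gotsman–Linial conjecture [2]. In its asymptotic form, it says that degree-$d$ polynomial threshold functions have average sensitivity $O(d\sqrt n)$, or equivalently [1] noise sensitivity $O(d\sqrt\varepsilon)$. Kane proved the Gaussian analogue [4], and proved the conjecture up to polylogarithmic factors for fixed $d$ [5]. The exact extremal form of the conjecture is false [6]. As reported in [3], OpenAI released a proof of the asymptotic form in 2026 [10]. These statements concern threshold functions, whereas Theorem 1 concerns all of $L^2(S)$. We use none of them.

## 3. Proof of Theorem 1

For a function $h$ on either space, let $W_k(h)=\sum_{\ell>k}\|h_\ell\|^2$.

Fix $k\ge0$ and put $q=f_0+\dots+f_k$. Then $q(Rx)$ is a polynomial in $x$ of degree at most $k$. Since $x_i^2=1/n$ on $H$, it agrees there with a multilinear polynomial of degree at most $k$. Subtracting $q^R$ from $f^R$ therefore leaves every component of degree above $k$ unchanged, so $W_k(f^R)\le\|f^R-q^R\|_H^2$. As $Rx$ is uniform on $S$ for each $x\in H$,

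$$
\mathbb E_R\,W_k(f^R)\;\le\;\mathbb E_{x\in H}\,\mathbb E_R\,|(f-q)(Rx)|^2\;=\;\|f-q\|_S^2\;=\;W_k(f).
\tag{2}
$$

Multiply (2) by $\varepsilon\rho^k$ and sum over $k\ge0$. All terms are nonnegative, and on each side the component of degree $\ell$ receives the weight

$$
\varepsilon\sum_{0\le k<\ell}\rho^k=\frac12(1-\rho^\ell).
$$

This gives the first inequality in (1). The second holds term by term, because $\rho^\ell=e^{-t\ell(n-1)}\ge e^{-t\ell(\ell+n-2)}$ for every integer $\ell\ge0$. ∎

**Remark.** The proof uses only that $R$ is linear and that $Rx$ is uniform on $S$ for an independent uniform $x\in H$. So Theorem 1 holds for every random matrix with this property, whether or not it is Haar-distributed.

The companion result for the *average sensitivity* $\mathrm{AS}(g)=\sum_\ell \ell\,\|g_\ell\|_H^2$ follows in the same way. It is [8, Theorem 2], with the same correction.

**Corollary 2.** *For every $f\in L^2(S)$ and $\alpha>0$,*

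$$
\mathbb E_R\,\mathrm{AS}(f^R)\le\sum_\ell\min(\ell,n)\|f_\ell\|_S^2\le\frac{2n}{1-e^{-\alpha}}\,\mathrm{SS}_{s}(f),
\qquad s=\frac{\alpha}{n(n-1)}.
$$

*Proof.* For the first inequality, sum (2) over $0\le k<n$. For the second, since $1-e^{-z}$ is concave and increasing,

$$
(1-e^{-\alpha})\min(\ell/n,1)\le1-e^{-\alpha\ell/n}\le1-e^{-s\ell(\ell+n-2)}. \qquad ∎
$$

## 4. The time parameter is optimal

The time printed in [8] is $t_0=\frac1n\log\frac1\rho$. The argument there reaches the middle expression of (1) and then uses $\ell(\ell+n-2)\ge\ell n$. This fails at $\ell=1$, and only there. Using it for $\ell\ne1$ and keeping the term $\ell=1$ exactly, we obtain from (1)

$$
\mathbb E_R\,\mathrm{NS}_\varepsilon(f^R)\le \mathrm{SS}_{t_0}(f)+\frac12\bigl(\rho^{1-1/n}-\rho\bigr)\|f_1\|_S^2 .
\tag{3}
$$

Thus the printed inequality holds whenever $f_1=0$. Two examples show that it fails in general.

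**Linear functions.** Let $f(u)=\sqrt n\,u_1$. Both $f$ and $f^R$ have norm one and lie entirely in degree one. Hence

$$
\mathrm{NS}_\varepsilon(f^R)=\tfrac12(1-\rho),\qquad \mathrm{SS}_s(f)=\tfrac12\bigl(1-e^{-(n-1)s}\bigr).
$$

So equality holds in (1) and (3), and for every $n$ and $\varepsilon>0$ the transfer inequality fails at every time $s<t$. For instance, with $n=3$ and $\varepsilon=7/16$, the printed inequality would read $7/16\le3/8$.

The same function rules out the time $\alpha/n^2$ printed in [8, Theorem 2]. Here $\mathrm{AS}(f^R)=1$, while the printed upper bound tends to $(n-1)/n$ as $\alpha\to0$.

**A Boolean function.** Let $f(u)=\operatorname{sgn}u_1$. Almost surely $f^R$ is odd and so has mean zero. This gives $\mathrm{NS}_\varepsilon(f^R)\ge\frac12(1-\rho)$. Also $f_1\ne0$, because $\mathbb E[f(u)u_1]>0$. At time $s=c\log(1/\rho)$,

$$
\mathrm{SS}_s(f)\le\tfrac12\bigl(1-\rho^{c(n-1)}\|f_1\|_S^2\bigr).
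$$

If $0<c<1/(n-1)$, this is less than $\frac12(1-\rho)$ for all sufficiently small $\rho$. So the constant $1/(n-1)$ is optimal for $\pm1$-valued functions too.

## 5. The application to polynomial threshold functions

For completeness we prove the remaining theorems of [8]. The correction costs nothing here.

**Theorem 3.** *Let $p$ be a real polynomial of degree at most $d$, and let $f=\operatorname{sgn}p$, with $\operatorname{sgn}0=1$. Then, for all $t\ge 0$ and $0\le\varepsilon<1/2$,*

$$
\mathrm{SS}_t(f)\le\frac d\pi\sqrt{2(n-1)t},
\tag{4}
$$

$$
\mathbb E_R\,\mathrm{NS}_\varepsilon(f^R)\le\frac d\pi\sqrt{2\log\frac1{1-2\varepsilon}},
\tag{5}
$$

$$
\mathbb E_R\,\mathrm{AS}(f^R)\le\frac{2dn}\pi\arcsin\frac1{\sqrt n}.
\tag{6}
$$

The right side of (5) is $(1+O(\varepsilon))\frac2\pi d\sqrt\varepsilon$ as $\varepsilon\to0$, and that of (6) is $(1+O(1/n))\frac2\pi d\sqrt n$. So these bounds give Theorems 3, 4 and 5 of [8].

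The first ingredient is the root-counting argument of Kane [4], which Moore and Russell adapted to the sphere.

**Lemma 4.** *With $f$ as in Theorem 3, if $x,y\in S$ are at angle $\theta$, then $\Pr_R[f(Rx)\ne f(Ry)]\le d\theta/\pi$.*

*Proof.* Let $Q_s$ be rotation by $s$ in a plane containing $x$ and $y$, oriented so that $Q_\theta x=y$. Take $s$ uniform modulo $2\pi$ and independent of $R$. Then $RQ_s$ has the same law as $R$. So the probability in question equals

$$
\Pr[\operatorname{sgn}P(s)\ne\operatorname{sgn}P(s+\theta)],\qquad\text{where }P(s)=p(RQ_sx).
$$

Fix $R$. If $P$ vanishes identically, the signs agree. Otherwise $P$ has at most $2d$ zeros modulo $2\pi$, since $e^{ids}P(s)$ is a polynomial of degree at most $2d$ in $e^{is}$. The signs can differ only if $[s,s+\theta]$ contains a zero, and each zero lies in this arc with probability $\theta/2\pi$. ∎

The second ingredient replaces the analysis of the heat kernel in [8].

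**Lemma 5.** *Every random variable $\theta\in[0,\pi]$ satisfies $\mathbb E\cos\theta\le e^{-(\mathbb E\theta)^2/2}$.*

*Proof.* Let $\varphi(s)=\cos s$ on $[0,\pi/4]$, and continue $\varphi$ along its tangent line, of slope $-1/\sqrt2$, on $[\pi/4,\pi]$. Then $\varphi$ is concave. By Jensen's inequality, it suffices to show that

$$
\cos s\le\varphi(s)\le e^{-s^2/2}\qquad(0\le s\le\pi).
$$

The left inequality holds on $[0,\pi/2]$ because cosine is concave there. On $[\pi/2,\pi]$ cosine is convex and $\varphi$ is affine, so it remains only to check that $\varphi(\pi)=(1-3\pi/4)/\sqrt2>-1$.

The right inequality holds on $[0,\pi/4]$ because $(\log\cos s)'=-\tan s\le-s$. It persists beyond $\pi/4$ because the slope of $e^{-s^2/2}$ is always at least $-1/\sqrt e>-1/\sqrt2$. ∎

*Proof of Theorem 3.* Let $u$ be uniform on $S$, let $v$ be drawn from the heat kernel at time $t$ started at $u$, and let $\theta$ be the angle between them. Each coordinate function is an eigenfunction of $\Delta$ with eigenvalue $-(n-1)$. Hence $\mathbb E[v\mid u]=e^{-(n-1)t}u$, and so $\mathbb E\cos\theta=e^{-(n-1)t}$. Lemma 5 gives $\mathbb E\theta\le\sqrt{2(n-1)t}$.

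The heat kernel is rotation invariant, so for an independent $R$ the pair $(Ru,Rv)$ has the same law as $(u,v)$. Applying Lemma 4 conditionally on $(u,v)$ gives

$$
\mathrm{SS}_t(f)=\Pr[f(Ru)\ne f(Rv)]\le\frac d\pi\,\mathbb E\theta ,
$$

which proves (4). Theorem 1 then gives (5).

For (6) we argue as in [8]. The average sensitivity of a $\pm1$-valued function is $n$ times the probability that it differs across a uniformly random edge of $H$. The endpoints of an edge are at angle $2\arcsin(1/\sqrt n)$, so Lemma 4 gives (6). ∎
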